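\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\var{\mathrm{var}}
\newcommand\eps{\varepsilon}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title{Small Unsatisfiable Subformulas in Random Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an unsatisfiable CNF formula $\Phi$, let $\mu(\Phi)$ be the least number of clauses in an unsatisfiable subformula of $\Phi$. We show that if $k\ge3$, $\Delta$ is a large constant, and $\Phi$ is a random $k$-CNF formula on $n$ variables with clause density $\Delta$, then
\[
 \mu(\Phi)=n\,\Delta^{-1/(k-2)}\,2^{\Theta(\sqrt{\log\Delta})}
\]
with high probability. Thus the classical local satisfiability bound of Chv\'atal and Szemer\'edi has the right exponent, but is too small by more than any power of $\log\Delta$. The exponent $1/(k-2)$ remains correct for all densities up to $n^{k-2}$. The lower bound rests on a deterministic result: a formula of large girth, with at least three literals in each clause, is satisfiable as soon as it nearly satisfies Hall's condition.
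\end{abstract}

\section{Introduction}

A \emph{literal} is a Boolean variable or its negation, a \emph{clause} is a disjunction of literals on distinct variables, and a \emph{formula} is a finite family of clauses. A formula is \emph{satisfiable} if some assignment of the variables makes all of its clauses true, and it is a \emph{$k$-CNF formula} if each clause has $k$ literals. The most direct explanation of why a formula is unsatisfiable is a small unsatisfiable subformula, and finding the smallest one is a familiar task in practical satisfiability testing~\cite{LMS}. We write $\mu(\Phi)$ for the number of clauses in a smallest unsatisfiable subformula of $\Phi$, with $\mu(\Phi)=\infty$ if there is none.

For $k\ge 3$, a random $k$-CNF formula $\Phi$ with $n$ variables and about $\Delta n$ clauses is very likely to be unsatisfiable once $\Delta$ is large. However, as Chv\'atal and Szemer\'edi~\cite{CS} showed in their work on resolution, all of its small subformulas are satisfiable. Their argument gives $\mu(\Phi)=\Omega(n\Delta^{-1/(k-2)})$. Estimates of this kind are the first step in the resolution lower bounds of Beame, Karp, Pitassi and Saks~\cite{BKPS} and of Ben-Sasson and Wigderson~\cite{BW}, where the dependence on $\Delta$ is made explicit. In the other direction, a fixed set of $s$ variables spans about $\Delta n(s/n)^k$ clauses, and these are very likely to be unsatisfiable when there are more than $2^ks$ of them. Together, these arguments give
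\begin{equation}\label{eq:old}
 \Omega\big(n\Delta^{-1/(k-2)}\big)\le\mu(\Phi)\le O\big(n\Delta^{-1/(k-1)}\big).
\end{equation}
For $k=3$, the bounds are of order $n/\Delta$ and $n/\sqrt\Delta$. We know of no earlier improvement to the order of either. The closest result is that of~\cite{BKPS}, where $\Phi$ is refuted by branching on about $n\Delta^{-1/(k-2)}$ variables and using the clauses of length two that remain. That refutation uses different clauses on different branches, so it does not by itself give a small subformula.

We determine how far local satisfiability extends. The lower exponent in \eqref{eq:old} is the correct one, but neither bound has the correct order: there is a further factor of $2^{\Theta(\sqrt{\log\Delta})}$. We do not determine the constant implicit in this factor. The precise statement is in Section~\ref{sec:main}.

The lower bound in \eqref{eq:old} comes from giving each clause a variable of its own. To pass it, we have to satisfy formulas with more clauses than variables, whose signs we do not control and whose degrees are much too large for a direct use of the local lemma. This is done in Section~\ref{sec:matched} and applied to random formulas in Section~\ref{sec:first}. The upper bound is proved in Section~\ref{sec:second}.

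\section{Notation and the main result}\label{sec:main}

Throughout, $k\ge3$ is fixed, implicit constants depend only on $k$, and $\log$ is to base~$2$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Let $\Phi=\Phi_k(n,\Delta)$ be the random formula which contains each of the $2^k\binom nk$ clauses of length $k$ independently with probability $p=\Delta n/(2^k\binom nk)$. We put
\[
 D=\Delta^{1/(k-2)},\qquad L=\sqrt{\log D},\qquad u=n/D,
\]
so that
\begin{equation}\label{eq:p}
 p=\Theta\big(n^{-1}u^{-(k-2)}\big).
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are constants $\gamma,M,\Delta_0>0$ such that the following hold for $\Delta=\Delta(n)\ge\Delta_0$.
\begin{enumerate}
\item[(i)] If $\Delta\le n^{k-2}$ then, whp,
\[
 \frac{n}{MD}\le\mu(\Phi)\le ML^5\,2^{2L}\,\frac nD .
\]
\item[(ii)] If $\log\Delta\le(\log n)^{1/3}$ then, whp,
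\[
 \mu(\Phi)\ge2^{\gamma L}\,\frac nD .
\]
\end{enumerate}
In particular, in the range of {\rm(ii)} we have $\mu(\Phi)=n\Delta^{-1/(k-2)}2^{\Theta(\sqrt{\log\Delta})}$ whp.
\end{theorem}

We always assume that $\Delta_0$ is large enough for our estimates. For a formula $H$, we write $|H|$ for its number of clauses and $\var(H)$ for the set of variables occurring in it. The \emph{incidence graph} of $H$ is the bipartite graph joining each clause to its variables. The \emph{degree} of a variable and the \emph{girth} of $H$ refer to this graph.

Call $H$ \emph{$\eps$-matched} if $|\var(H')|\ge(1-\eps)|H'|$ for every $H'\subseteq H$. If $H$ is $0$-matched then, by Hall's theorem, its clauses can be given distinct variables, and so $H$ is satisfiable. This observation appears in~\cite{AL,Tovey}.

We begin with the standard proof of the lower bound in~(i), since its main estimate is needed again later. Let $h\le n/4$ be a positive integer and let $v$ be a real number with $h/2\le v\le2h$. There are at most $(en/v)^v$ sets of $\lfloor v\rfloor$ variables, and each spans at least $h$ clauses with probability at most $((4h)^kp)^h/h!$. By \eqref{eq:p}, the probability that some $H\subseteq\Phi$ has $|H|=h$ and $|\var(H)|\le v$ is therefore at most
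\begin{equation}\label{eq:count}
 O(1)^h\,(n/h)^{v-h}\,(h/u)^{(k-2)h}.
\end{equation}

\begin{lemma}\label{lem:classical}
If $M$ is large enough then $\mu(\Phi)\ge u/M$ whp.
\end{lemma}
\begin{proof}
Apply \eqref{eq:count} with $v=h-1$ for $2\le h\le u/M$. The sum of the resulting bounds is at most $\sum_h(h/n)2^{-h}=o(1)$. So whp every subformula with at most $u/M$ clauses is $0$-matched.
\end{proof}

\section{Nearly matched formulas}\label{sec:matched}

In this section we prove the following deterministic statement.

\begin{theorem}\label{thm:matched}
For every $k\ge3$ there are $c,K_0>0$ such that the following holds for $K\ge K_0$. Let $H$ be a formula whose clauses have between $3$ and $k$ literals, whose variables have degree at most $K$, and whose girth is at least $(\log K)^2$. If $H$ is $(c/\log K)$-matched, then $H$ is satisfiable.
\end{theorem}

A \emph{clause tree} is a tree whose vertices are clauses and whose edges carry distinct variables, called \emph{labels}, such that each label occurs in both ends of its edge. It has maximum degree at most $k$, and we also regard it as a subtree of the incidence graph. To \emph{orient} a clause tree towards a subtree $R$ is to give each clause outside $R$ the label of the first edge on its path to $R$. Note that if one clause of a clause tree is satisfied by a variable which is not a label, then we can satisfy all the others by orienting the tree towards that clause.

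We first show that the failure of Hall's condition can be confined to large clause trees. The proof rounds a fractional matching supported on a forest, a device used by Lenstra, Shmoys and Tardos~\cite{LST}.

\begin{lemma}\label{lem:blocks}
Let $q\ge2$ be an integer and let $H$ be a $\frac1{2q}$-matched formula whose clauses have at most $k$ literals. Then we can find disjoint clause trees, each with between $q$ and $kq$ clauses, and give each remaining clause one of its variables, so that all the labels and all the given variables are distinct.
\end{lemma}
\begin{proof}
By the fractional form of Hall's theorem, there is a non-negative weighting of the edges of the incidence graph with total exactly $1-\frac1{2q}$ at each clause and at most $1$ at each variable. Choose one with minimal support. The support is a forest, since weight could be shifted alternately around any cycle. Root each component at a variable.

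We process the clauses from the leaves upwards. Each clause $C$ receives a clause tree $T(C)$, made of $C$ and some of its descendants, and is declared \emph{open} or \emph{closed}. We maintain the following property. If $C$ is open, then $T(C)$ has fewer than $q$ clauses, and every edge of the support at a clause of $T(C)$ leads to a label of $T(C)$, except for the edge from $C$ to its parent. If $T(C)$ has $r$ clauses, this last edge has weight at least
\[
 r\Big(1-\frac1{2q}\Big)-(r-1)>\frac12 .
\]
Hence every variable has at most one open child.

To process $C$, consider each child $x$ of $C$ which has an open child $C'$, and attach $T(C')$ to $C$ by an edge $CC'$ labelled $x$. The resulting tree $T(C)$ has at most $1+(k-1)(q-1)\le kq$ clauses. There are three cases.
\begin{itemize}
\item If some child of $C$ has no open child, give that variable to $C$, orient $T(C)$ towards $C$, and close $C$.
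\item Otherwise, if $T(C)$ has at least $q$ clauses, keep it as one of our trees and close $C$.
\item Otherwise, declare $C$ open. All its children are labels of $T(C)$, so the property is maintained.
\end{itemize}
Finally, if a root has an open child $C$, give the root to $C$ and orient $T(C)$ towards $C$. Every clause has now been dealt with. A variable other than a root is used only when its parent is processed, so no variable is used twice.
\end{proof}

For the rest of the section, let $H$ be as in Theorem~\ref{thm:matched}. Define
\[
 \delta_j=\exp(-1.1^j/50),\qquad \beta=0.33\prod_{j\ge0}(1-\delta_j)>0,
\]
and fix an integer $j_0\ge1$ such that
\begin{equation}\label{eq:j0}
 2\,\delta_j^{\,\beta/(4j^2)}\le e^{-j}\qquad\text{for all }j\ge j_0 .
\end{equation}
These are absolute constants. Put
\[
 \eta=\frac{\beta}{8j_0},\qquad w=\lceil15\eta^{-1}\ln K\rceil,\qquad q=100kw,
\]
and let $J$ be the least integer greater than $j_0$ with $\beta\cdot 1.1^J\ge Jw$. Thus $q=O(\log K)$ and $J=O(\log w)$. We choose $c$ so that $c/\log K\le1/(2q)$, and take $K_0$ large.

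Apply Lemma~\ref{lem:blocks}, and call the resulting trees \emph{blocks}. A tree of maximum degree at most $k$ with more than $kw$ vertices has an edge with at least $w$ vertices on each side. So each block can be partitioned into subtrees, which we call \emph{pieces}, with between $w$ and $kw$ clauses. Each block has at least $100$ pieces.

We now make the following independent random choices. In each block, one piece is chosen uniformly to be \emph{active}. Each variable is coloured red with probability $1/3$ and blue otherwise.

The labels of the edges inside active pieces are \emph{reserved}. We orient each block towards its active piece. Every clause outside the active pieces has now been given an unreserved variable, and we say that it \emph{owns} this variable. For an unreserved variable $x$, let $x^*$ be the literal of $x$ in its owner, or let $x^*=x$ if it has no owner.

For an unreserved variable $x$, we call $x^*$ \emph{live} if $x$ is red, and we call $\neg x^*$ \emph{live} if $x$ is blue. No other literal is live. A live literal on $x$ is \emph{terminal} if it equals $x^*$ or if $x$ has no owner. A live literal on $x$ which is not terminal has two \emph{successors}: these are the first two literals, in some fixed order, of the owner of $x$ other than $x^*$. A \emph{live path} is a sequence $a_0,a_1,\dots$ of live literals, with repetitions allowed, each a successor of the one before. A literal is \emph{good} if it starts a live path which is infinite or ends in a terminal literal.

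\begin{lemma}\label{lem:good}
If every active piece has a clause containing a good literal, then $H$ is satisfiable.
\end{lemma}
\begin{proof}
For each unreserved $x$, make $x^*$ false if $\neg x^*$ is good, and true otherwise. At most one literal on $x$ is live, so every good literal is true. If the owner of $x$ is not satisfied by $x^*$, then $\neg x^*$ is good and not terminal. It therefore has a good successor, which satisfies the owner. Finally, each active piece has a satisfied clause, and its other clauses can be satisfied by its reserved variables.
\end{proof}

Being good is not a local property, so we approximate it by local ones. For a literal $a$, put $Z_j(a)=\infty$ if there is a live path $a=a_0,\dots,a_i$ with $i\le j$ which ends in a terminal literal. Otherwise, let $Z_j(a)$ be the number of live paths $a=a_0,\dots,a_j$. We call $a$ \emph{$j$-strong} if $Z_i(a)\ge1.1^i$ for all $0\le i\le j$.

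A piece $R$ with $r$ clauses has at least $3r-2(r-1)>w$ incidences which are not edges of $R$, viewed as a subtree of the incidence graph. Fix $w$ of them, and call the corresponding literals the \emph{exits} of $R$.

By an \emph{exploration} we mean the following procedure. We start either from a single literal, or from the exits of a piece $R$, in which case we condition on $R$ being active. We examine literals one at a time, each being a starting literal or a successor of a live literal already examined, and we go at most $2J+1$ steps from the start. To examine a literal on $x$ is to reveal the colour of $x$ and, if $x$ is a label of a block, the active piece of that block.

\begin{lemma}\label{lem:explore}
Suppose that an exploration is about to examine a literal $a$, and condition on everything revealed so far. Provided the depths involved are within the limit above, $a$ is $j$-strong with probability at least $\beta$, and $a$ is $j$-strong but not $(j+1)$-strong with probability at most $\delta_j$.
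\end{lemma}
\begin{proof}
In the incidence graph, an exploration passes from a variable to its owner, and from there to other variables. It never backtracks, because a clause owns at most one variable and a clause in an active piece owns none. The explored subgraph $U$, including $R$ if we started from a piece, has diameter $O(\log K)$, and so does each block. By the girth condition, $U$ is a tree and no variable is examined twice.

We claim that each newly examined variable $x$ is reserved with conditional probability at most $1/100$. This is clear unless $x$ is a label of a block $B$ whose active piece is already known. In that case $B$ meets the part of $U$ explored before $x$, say at $y$. Let $C$ be the clause from which $x$ was reached. By the girth condition, the paths from $x$ to $y$ in $U$ and in $B$ coincide, so $Cx$ is an edge of $B$. Now either $C$ lies in no active piece, or $C\in R$ and $Cx$ is not an edge of $R$. In both cases $x$ is unreserved, and the claim follows.

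The colour of $x$ is independent of everything else revealed. Thus each examined literal is live with conditional probability at least $0.99/3=0.33$. Give it the score $Y=0$ if it is not live, $Y=\infty$ if it is terminal, and $Y=1$ otherwise. With $t=4/5$ and $t^\infty=0$, we have
\[
 \EE\big(t^Y\mid\text{the past}\big)\le0.01+0.99\max\Big\{\frac23,\ \frac13+\frac23t\Big\}<0.87 .
\]
Explore from $a$ one generation at a time. If $Z_j(a)=z<\infty$, then $Z_{j+1}(a)$ is the sum of the next $2z$ scores. Since $0.87^2<t^{1.2}$, Markov's inequality gives
\[
 \PP\big(Z_{j+1}(a)<1.1z\mid\text{the past}\big)\le t^{1.2z-1.1z}\le e^{-z/50}.
\]
If $Z_j(a)=\infty$ then also $Z_{j+1}(a)=\infty$. So a $j$-strong literal fails to be $(j+1)$-strong with conditional probability at most $\delta_j$, and both assertions follow.
\end{proof}

We use the local lemma of Erd\H{o}s and Lov\'asz in the following form, which is \cite[Lemma~5.1.1]{AS} with weights twice the probabilities. Suppose that each of finitely many events is determined by a specified non-empty subset of a family of independent random objects. Suppose also that, for each event $E$, the probabilities of the events sharing an object with $E$, including $E$ itself, sum to at most $1/4$. Then with positive probability none of the events occurs.

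\begin{proof}[Proof of Theorem~\ref{thm:matched}]
We define three kinds of bad event, and give each an \emph{order}.
\begin{enumerate}
\item[(a)] For a piece $R$: the piece is active, and fewer than $\beta w/2$ of its exits are $j_0$-strong. This event has order $j_0$.
\item[(b)] For a piece $R$ and $j_0\le j<J$: the piece is active, and at least $\beta w/(4j^2)$ of its exits are $j$-strong but not $(j+1)$-strong. This event has order $j$.
\item[(c)] For a literal $a$: the literal is $J$-strong, $Z_J(a)<\infty$, and there is no live path $a=a_0,\dots,a_J$ for which $a_J$ has a $J$-strong successor. This event has order $J$.
\end{enumerate}
Suppose that none of these occurs. As $\sum_{j\ge1}1/(4j^2)<1/2$, every active piece has a $J$-strong exit. From every $J$-strong literal, there is a live path to a terminal literal, or a live path of positive length to a $J$-strong literal. So every $J$-strong literal is good, and Lemma~\ref{lem:good} applies.

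To bound the probabilities, we explore from the relevant literals one after another and use Lemma~\ref{lem:explore}. In (a), the number of $j_0$-strong exits stochastically dominates a binomial variable with parameters $w$ and $\beta$, so the probability is at most $e^{-\beta w/8}$. In (b), it is at most $2^w\delta_j^{\,\beta w/(4j^2)}\le e^{-jw}$, by \eqref{eq:j0}. In (c), we first explore from $a$ to depth $J$, and then have at least $1.1^J$ successors to try. So the probability is at most $\exp(-\beta\cdot1.1^J)\le e^{-Jw}$. In every case, an event of order $j$ has probability at most
\[
 e^{-\eta jw}\le K^{-15j}.
\]

It remains to count dependencies. Contract each block, together with its labels, to a single node of the incidence graph. The resulting graph has maximum degree at most $kq(k+K)\le K^2$, and the random choices made at different nodes are independent. Each variable has at most two possible owners, so at most four variables can ever follow it on a live path. Hence each bad event is determined by a fixed set of at most $1+w4^{2J+2}=w^{O(1)}$ nodes.

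Anchor each event at the node containing $R$, or the variable of $a$. For an event of order $j$, the nodes just described lie within distance $6j$ of the anchor. A ball of this radius has at most $K^{13j}$ nodes, and each node anchors at most $2kq\le K$ events of any given order. So each node is involved in at most $K^{14j}$ events of order $j$. The sum in the local lemma is therefore at most
\[
 w^{O(1)}\sum_{j\ge1}K^{14j}K^{-15j}\le\frac{(\log K)^{O(1)}}{K}\le\frac14 ,
\]
which completes the proof.
\end{proof}

\section{The first moment}\label{sec:first}

In this section we assume that $\log\Delta\le(\log n)^{1/3}$. With $c$ as in Theorem~\ref{thm:matched}, set
\[
 \gamma=\sqrt{\frac{c}{k(4k+7)}},\qquad T=2^{\gamma L},\qquad \eps=\frac{k\gamma}{L},
\]
and
\[
 h_0=uT^{-4k-2},\qquad K=T^{4k+7},\qquad g=\frac{2(\log K)^2}{\eps}.
\]
Then $D^\eps=T^k$, $\eps=c/\log K$ and $g=O(L^3)$. Also, $D$ and $T$ are $n^{o(1)}$, and $T$ exceeds any fixed power of $L$ when $\Delta_0$ is large.

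Our aim is to satisfy every subformula with at most $Tu$ clauses. To use Theorem~\ref{thm:matched} we must discard the variables of large degree, and this shortens some clauses. The next lemma shows that the shortened clauses expand better than the others.

Given a set $P$ of variables, call a clause \emph{$P$-short} if at most two of its variables lie outside $P$, and \emph{$P$-long} otherwise. A formula $H$ with $h_2$ $P$-short clauses and $h_3$ $P$-long clauses is \emph{$P$-dense} if
\[
 |\var(H)\setminus P|<(1+\eps)h_2+(1-\eps)h_3 .
\]

\begin{lemma}\label{lem:sparse}
The following hold whp.
\begin{enumerate}
\item[(a)] Every $H\subseteq\Phi$ with $|H|\le h_0$ has $|\var(H)|\ge(1+2\eps)|H|$.
\item[(b)] For every set $P$ with $|P|\le h_0/T$, no $H\subseteq\Phi$ with $h_0/2\le|H|\le Tu$ is $P$-dense.
\item[(c)] At most $\sqrt n$ variables lie on cycles of length less than $g$ in the incidence graph of $\Phi$.
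\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply \eqref{eq:count} with $v=(1+2\eps)h$. For $h\le h_0$ the bound is
\[
 \big(O(1)\,T^{2k}(h/u)^{k-2-2\eps}\big)^h\le\big(O(1)\,T^{-1}(h/h_0)^{1/2}\big)^h\le2^{-h}(h/h_0)^{1/2}.
\]
The sum over $h$ is $O(h_0^{-1/2})=o(1)$.

For (b), enlarging $P$ preserves $P$-density, so we may assume that $|P|=m:=\lfloor h_0/T\rfloor$. Fix $h_2$ and $h_3$ with $h=h_2+h_3$ in the given range, and put $v=h+\eps(h_2-h_3)$. The number of choices for $P$ is at most $(eDT^{4k+3})^{h_0/T}\le e^h$. The number of choices for a set $Q$ of $\lfloor v\rfloor$ variables, which is to contain $\var(H)\setminus P$, is at most $O(1)^h(n/h)^v$.

There are $O(h^k)$ possible clauses on $P\cup Q$, of which $O(m^{k-2}h^2)$ are $P$-short. Using \eqref{eq:p} and $h_2!\,h_3!\ge(h/2e)^h$, the probability that (b) fails with these $h_2$ and $h_3$ is at most
\begin{multline*}
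 O(1)^h\Big(\frac nh\Big)^{v}\,\frac{(h^kp)^{h_3}\,(m^{k-2}h^2p)^{h_2}}{h_3!\,h_2!}\\
 \le O(1)^h\left[\Big(\frac hn\Big)^{\eps}\Big(\frac hu\Big)^{k-2}\right]^{h_3}
 \left[\Big(\frac nh\Big)^{\eps}\Big(\frac mu\Big)^{k-2}\right]^{h_2}.
\end{multline*}
The first bracket is at most $(T/D)^\eps T^{k-2}\le1/T$. The second is at most $(2DT^{4k+2})^\eps T^{-4k-3}\le1/T$. So (b) fails with probability at most
\[
 \sum_{h\ge h_0/2}(h+1)\big(O(1)/T\big)^h=o(1).
\]

For (c), the expected number of cycles through exactly $j$ clauses is at most $n^j(2^kn^{k-2}p)^j=O(\Delta)^j$. The expected number of variables on cycles of length less than $g$ is thus at most $2^{O(L^5)}=n^{o(1)}$, and we apply Markov's inequality.
\end{proof}

We can now deduce the lower bound. The proof starts with a closure argument, of a kind common in proof complexity (see, for example,~\cite{AR}).

\begin{lemma}\label{lem:lower}
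If $n$ is large and $\Phi$ satisfies the conclusions of Lemma~\ref{lem:sparse}, then every $H\subseteq\Phi$ with $|H|\le Tu$ is satisfiable.
\end{lemma}
\begin{proof}
Let $P_0$ consist of the variables of degree greater than $T^{4k+6}$ in $H$, together with the variables in Lemma~\ref{lem:sparse}(c). Then
\[
 |P_0|\le kh_0/T^3+\sqrt n\le h_0/T^2 .
\]
Start with $G=\emptyset$, and write $P=P_0\cup\var(G)$ throughout. As long as $H\setminus G$ has a $P$-dense subformula $H'$, add $H'$ to $G$. Such an $H'$ is non-empty, so the process stops. At all times,
\begin{equation}\label{eq:closure}
 |P|\le|P_0|+(1+\eps)|G| .
\end{equation}

We claim that $|G|\le|P_0|/\eps$ at all times. If this holds before a step, then $|G|\le h_0/2$ and $|P|\le3|P_0|/\eps\le h_0/T$. By Lemma~\ref{lem:sparse}(b) we have $|H'|<h_0/2$, so $|G|\le h_0$ after the step. Lemma~\ref{lem:sparse}(a) and \eqref{eq:closure} then give $(1+2\eps)|G|\le|P_0|+(1+\eps)|G|$, which proves the claim.

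Consider the final $G$ and $P$. By Lemma~\ref{lem:sparse}(a), $G$ is $0$-matched, so it is satisfied by some assignment of $P$. Let $H_1$ be obtained from $H\setminus G$ by deleting all literals on $P$. It suffices to satisfy $H_1$. This formula has degrees at most $T^{4k+6}$ and girth at least $g$. Moreover, if $H'\subseteq H_1$ has $h_2$ clauses of length at most two and $h_3$ longer clauses, then
\begin{equation}\label{eq:expand}
 |\var(H')|\ge(1+\eps)h_2+(1-\eps)h_3 .
\end{equation}
In particular, no clause of $H_1$ has fewer than two literals.

Regard the clauses of length two as the edges of a multigraph on $\var(H_1)$. By \eqref{eq:expand}, a component with $r\ge1$ edges has at least $(1+\eps)r$ vertices. So every component is a tree with at most $1/\eps$ edges. For each such clause $a\vee b$, we insist that $a$ and $b$ take opposite values. This satisfies the clause, and expresses all the variables of each tree as literals of one representative. Substitute these into the longer clauses to obtain $H_2$. It now suffices to check that Theorem~\ref{thm:matched} applies to $H_2$.

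Each tree has at most $2/\eps$ variables, so the degrees in $H_2$ are at most $2T^{4k+6}/\eps\le K$. A cycle in the incidence multigraph of $H_2$, including one of length two, lifts through the trees to a cycle of $H_1$ which is at most $2/\eps$ times as long. Hence no clause of $H_2$ has a repeated variable, and $H_2$ has girth at least $\eps g/2=(\log K)^2$.

Finally, suppose that $h$ clauses of $H_2$ involve $v$ variables, and that the corresponding $v$ trees have $r$ edges in all. Applying \eqref{eq:expand} to the corresponding $h+r$ clauses of $H_1$ gives $v+r\ge(1+\eps)r+(1-\eps)h$. So $H_2$ is $\eps$-matched, and $\eps=c/\log K$, as required.
\end{proof}

\section{The second moment}\label{sec:second}

We turn to the upper bound, for which we assume only that $\Delta_0\le\Delta\le n^{k-2}$, so that $D\le n$. As in~\cite{BKPS}, we fix a small set of variables and refute each of its assignments by a sequence of implications. Such sequences were counted in random $2$-CNF formulas by Chv\'atal and Reed~\cite{CR}. Here we take the fixed set to be slightly larger than is needed for a refutation. The sequences then become so short that each one refutes a substantial fraction of all the assignments.

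Put
\[
 \ell=\Big\lceil\frac L{k-2}\Big\rceil+1,\quad W=(k-2)\ell+2,\quad
 s=\lceil L^32^Lu\rceil,\quad N=\Big\lfloor\frac n{2\ell}\Big\rfloor .
\]
Then $W\le L+2k$, $Ws\le n/2$ and $s\le N$, while $s\to\infty$ as $n\to\infty$. Fix disjoint sets of variables $S_1,\dots,S_W$ of size $s$ and $Y_1,\dots,Y_{\ell-1}$ of size $N$, and let $S=\bigcup_iS_i$. A \emph{chain} is a formula
\[
 (A_1\vee y_1),\ (\neg y_1\vee A_2\vee y_2),\ \dots,\ (\neg y_{\ell-2}\vee A_{\ell-1}\vee y_{\ell-1}),\ (\neg y_{\ell-1}\vee A_\ell),
\]
where $y_i\in Y_i$, the disjunctions $A_1$ and $A_\ell$ have $k-1$ literals, and the other $A_i$ have $k-2$. We require that the $j$th of the $W$ literals in $A_1,\dots,A_\ell$ is on a variable of $S_j$. A chain \emph{refutes} an assignment $\sigma$ of $S$ if $\sigma$ makes all these $W$ literals false. In that case no extension of $\sigma$ satisfies the chain.

\begin{lemma}\label{lem:chains}
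Whp, $\Phi$ contains a chain, and every assignment of $S$ is refuted by at least a $2^{-W-2}$ fraction of the chains in $\Phi$.
\end{lemma}
\begin{proof}
Let $\lambda=pNs^{k-2}$. By \eqref{eq:p} we have $\lambda=\Omega(L^22^{(k-2)L})$, and hence
\begin{equation}\label{eq:lambda}
 \lambda\ge8W2^\ell\qquad\text{and}\qquad\lambda^{\ell-1}\ge2^{L^2}=D\ge N/s .
\end{equation}
Let $X$ count the chains in $\Phi$, and let $X_\sigma$ count those which refute $\sigma$. Then $\EE X_\sigma=\nu:=s^WN^{\ell-1}p^\ell$ and $\EE X=2^W\nu$.

Fix $\sigma$. For a non-empty set $I\subseteq\{1,\dots,\ell\}$ of positions, consider the restrictions to $I$ of all possible chains refuting $\sigma$, and let $\nu_I$ be the expected number of these restrictions that lie in $\Phi$. This is a product over the maximal intervals of $I$. An interval of length $j$ contributes
\[
 \lambda^jN,\qquad\lambda^js,\qquad\text{or}\qquad\lambda^\ell s^2/N,
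\]
according as it contains neither, one or both of the positions $1$ and $\ell$. So \eqref{eq:lambda} gives $\nu_I\ge\lambda s$ for every $I$.

Let $\Lambda$ be the sum, over ordered pairs of chains which refute $\sigma$ and share a clause, of the probability that both lie in $\Phi$. Equal pairs are included. Two chains can share a clause only in the same position, and all restrictions to $I$ have the same number of extensions. So the pairs sharing exactly the positions in $I$ contribute at most $\nu^2/\nu_I$, and
\[
 \frac{\Lambda}{\nu^2}\le\sum_{I\ne\emptyset}\frac1{\nu_I}\le\frac{2^\ell}{\lambda s}\le\frac1{8Ws}.
\]
Janson's inequality \cite[Theorem~2.14]{JLR} states that $\PP(X_\sigma\le\nu-t)\le e^{-t^2/(2\Lambda)}$ for $0\le t\le\nu$. Therefore $\PP(X_\sigma\le\nu/2)\le e^{-Ws}$. There are $2^{Ws}$ assignments of $S$, so whp $X_\sigma>\nu/2$ for all of them.

The same calculation applies to the family of all chains, with each $\nu_I$ replaced by a larger number. It gives $\mathrm{Var}\,X/(\EE X)^2\le1/(8Ws)=o(1)$. By Chebyshev's inequality, $X\le2^{W+1}\nu$ whp, and the lemma follows.
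\end{proof}

It remains to put the bounds together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in (i) is Lemma~\ref{lem:classical}, and (ii) follows from Lemmas~\ref{lem:sparse} and~\ref{lem:lower}.

For the upper bound, suppose that $\Phi$ satisfies the conclusion of Lemma~\ref{lem:chains}. Choose $2^{W+2}Ws$ of its chains independently and uniformly. The expected number of assignments of $S$ refuted by none of them is at most $2^{Ws}e^{-Ws}<1$. For some choice, then, every assignment is refuted, and the union of the chosen chains is unsatisfiable. Hence
\[
 \mu(\Phi)\le\ell\,2^{W+2}Ws=O\big(L^52^{2L}u\big).\qedhere
\]
\end{proof}

\begin{remark*}
The upper bound shows that Theorem~\ref{thm:matched} is best possible apart from the value of $c$. Indeed, if that theorem held with an arbitrarily large $c$, then Section~\ref{sec:first} would give Theorem~\ref{thm:main}(ii) with $\gamma>2$, contradicting~(i). We leave open whether (ii) holds for every $\gamma<2$, and whether it extends to densities polynomial in~$n$.
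\end{remark*}

\end{document}
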